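\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}

\title[Regularity for minimizing capillary hypersurfaces]
{A short proof of improved regularity for minimizing capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Chodosh--Edelen--Li on the singular set of
a minimizing capillary hypersurface, including the extension of the
codimension $5$ bound to all angles by Wang--Zhang. The main step is to test the
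stability of a four-dimensional cone with $(2|A|^6-3(\tr A^3)^2)^{1/18}$, for
which the boundary inequality is a single polynomial identity. No result on the
one-phase Bernoulli problem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^{n+1},h)$ be a smooth Riemannian manifold with boundary, and fix
$g\in C^1(X)$ and $\sigma\in C^1(\partial X)$ with $|\sigma|<1$. A liquid that
fills a Caccioppoli set $E\subset X$ has free energy
\begin{equation}\label{eq:energy}
\cA(E)=\cH^n(\partial^*E\cap\mathring X)
-\int_{\partial^*E\cap\partial X}\sigma\,d\cH^n+\int_E g .
\end{equation}
Suppose $E$ is a minimizer, and let $M$ be the closure of
$\partial^*E\cap\mathring X$. A point of $M$ is \emph{regular} if, near it, $M$ is
an embedded $C^{1,\gamma}$ hypersurface with boundary $M\cap\partial X$, meeting
$\partial X$ at the angle $\arccos\sigma$. (It is then smooth wherever the data
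are.) The remaining points form a closed set $\sing(M)$, whose part in
$\mathring X$ is classically known to have dimension at most $n-7$. We are
concerned with the part in $\partial X$.

\begin{theo}\label{thm:regularity}
For every minimizer of \eqref{eq:energy}:
\begin{enumerate}
\item $\dim(\sing(M)\cap\partial X)\le n-5$;
\item $\dim\big(\sing(M)\cap\{x\in\partial X:|\sigma(x)|<\tfrac1{30}\}\big)\le n-7$.
\end{enumerate}
\end{theo}

The first boundary regularity results are those of Taylor \cite{Taylor} and, for
$\sigma=0$, of Gr\"uter--Jost \cite{GJ} and Gr\"uter \cite{Gruter}.
De Philippis--Maggi \cite{DM,DM2} treated anisotropic energies in all dimensions.
The main theorem of Chodosh--Edelen--Li \cite[Theorem 1.1]{CEL} gives the bound
$n-4$ on all of $\partial X$, the bound $n-5$ where $|\sigma|$ is close to $1$,
and the bound $n-7$ where $|\sigma|$ is close to $0$. Theorem
\ref{thm:regularity} contains all three. In the form stated it is due to
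Wang--Zhang \cite{WZ}, who also obtain a wider range of angles in (2). Our
contribution is a simpler proof.

As usual, the theorem reduces to a statement about cones. For $\theta\in(0,\pi)$
and $\Omega\subset\RR^{n+1}_+=\{x_1>0\}$, the blown-up energy is
\[
\cA^\theta(\Omega)=\cH^n(\partial^*\Omega\cap\RR^{n+1}_+)
-\cos\theta\,\cH^n(\partial^*\Omega\cap\partial\RR^{n+1}_+),
\]
and minimality and stability refer to compactly supported perturbations. A cone
$\Omega$ is \emph{smooth} if its interface $M$ is, away from $0$, a smooth
embedded hypersurface with boundary $M\cap\partial\RR^{n+1}_+$. It is \emph{flat}
if $M$ is a half-hyperplane or is empty.

\begin{theo}\label{thm:cone}
Let $\Omega\subset\RR^{n+1}_+$ be a smooth cone which is stationary and stable for
$\cA^\theta$. Then $\Omega$ is flat in each of the following cases:
\begin{enumerate}
\item $n\in\{2,3\}$;
\item $n=4$;
\item $n\in\{5,6\}$ and $|\cos\theta|\le\frac1{30}$.
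\end{enumerate}
\end{theo}

Passing to the complement exchanges $\theta$ and $\pi-\theta$, so we assume
$\theta\le\frac\pi2$ when proving Theorem \ref{thm:cone}. Each step of the proof
inserts an explicit function into one inequality on the link
(Lemma \ref{lem:test}). For $n=3$ we use $|A|^{1/2}$; powers of $|A|$ were used in
this dimension by Pacati--Tortone--Velichkov \cite{PTV}. For $\theta$ close to
$\frac\pi2$ we use a power of $|A|$ and a trace inequality. That argument goes
back to \cite{Simons,SSY} and, for capillary surfaces, to Li--Zhou--Zhu
\cite[Appendix C]{LZZ}; versions of it appear in \cite{CEL,WZ}.

\subsection{Relationship with the one-phase problem and earlier proofs}
The hard case is $n=4$ with $\theta$ small, and two proofs of it are known. In
\cite{CEL}, minimizing cones are shown to converge as $\theta\to0$, after
rescaling and in $C^{2,\gamma}$, to minimizers of the one-phase Bernoulli
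problem. These are then classified by the theorem of Jerison--Savin \cite{JS}. In
\cite{WZ}, stability is shown to force a sign on the mean curvature of
$\partial M$ when $\cos\theta>\frac13$, and the proof concludes by the main
theorem of \cite{PTV}, a capillary version of \cite{JS}. Both proofs therefore
rest on the Jerison--Savin test function, which gives different weights to
positive and negative eigenvalues. That function is not smooth, its boundary
inequality is checked case by case, and the points where equality holds need a
further argument.

We keep the division into angle ranges and the sign lemma of \cite{WZ}. We also
keep the idea of \cite{JS,PTV} of testing with the cube root of a convex function
of $A$. The simplification comes from three changes.
\begin{itemize}
\item The convex function is the sixth root of the polynomial
\[P=2|A|^6-3(\tr A^3)^2 .\]
Its boundary inequality is the factorization \eqref{eq:factor}, with no cases.
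\item The interior inequality is proved by one application of Cauchy--Schwarz,
without differentiating eigenvalues (Lemma \ref{lem:simons}). The same lemma
serves in every dimension.
\item We retain the potential $|A|^2$ of the Jacobi operator, which has no
counterpart in the one-phase problem. It makes the interior inequality strict, so
there is no equality case to study.
\end{itemize}
Theorem \ref{thm:cone} is proved in full from the second variation formula and
Simons' identity. We do not recover the convergence theorems of \cite{CEL}, which
are of independent interest.

\subsection{Organization}
Section \ref{sec:prelim} contains three general lemmas and the deduction of
Theorem \ref{thm:regularity} from Theorem \ref{thm:cone}. Section \ref{sec:three}
treats $n\le3$, Section \ref{sec:four} treats $n=4$ with $\cos\theta>\frac13$,
and Section \ref{sec:right} treats the remaining cases.

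\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Omega$ be a smooth, stationary, stable cone with $n\ge2$. Its link
$\Sigma=M\cap S^n$ is a compact manifold with boundary, of dimension $m=n-1$. We
write $\nabla$ and $\Delta$ for the connection and Laplacian of $\Sigma$, $\nu$
for the unit normal pointing out of $\Omega$, and $\eta$ for the outward conormal
of $\partial\Sigma$. The second fundamental form is
$A(Y,Z)=\langle D_Y\nu,Z\rangle$, which we also view as an endomorphism. Set
\[
u=x_1,\quad z=\langle\nu,e_1\rangle\quad\text{on }\Sigma,\qquad\qquad
\lambda=A(\eta,\eta),\quad q=\lambda\cot\theta\quad\text{on }\partial\Sigma,
\]
and
\[
\mu=\frac{(m-1)^2}{4},\qquad \cL=\Delta+|A|^2-\mu .
\]

To prove Theorem \ref{thm:cone} it is enough to show that $A\equiv0$. Indeed,
each component of $\Sigma$ is then the part of a great hypersphere lying in
$\{x_1\ge0\}$. Any two of these meet, so there is at most one component.

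\subsection{First and second variation}
Stationarity says that $\tr A=0$ and that
\begin{equation}\label{eq:angle}
e_1=\cos\theta\,\nu-\sin\theta\,\eta\quad\text{on }\partial\Sigma .
\end{equation}
By the Codazzi equations, $\nabla A$ is totally symmetric and trace-free. We use
the standard identities for a minimal hypersurface of the sphere, the last of
which is due to Simons \cite{Simons}:
\begin{equation}\label{eq:laplacians}
\Delta u=-mu,\qquad \Delta z=-|A|^2z,\qquad \Delta A=(m-|A|^2)A .
\end{equation}
The following boundary computation is known (see \cite[Appendix C]{LZZ} and
\cite{PTV}).

\begin{lemm}\label{lem:boundary}
Along $\partial\Sigma$ we have $A\eta=\lambda\eta$,
$\partial_\eta u=-\sin\theta$ and $\partial_\eta z=-\lambda\sin\theta$. If
$v_1,\dots,v_{m-1}$ is an orthonormal basis of $T_p\partial\Sigma$ with
$Av_i=\lambda_iv_i$, then at $p$
\begin{equation}\label{eq:normalA}
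(\nabla_\eta A)(v_i,v_i)=\cot\theta\,\lambda_i(\lambda-\lambda_i),\qquad
(\nabla_\eta A)(\eta,\eta)=\cot\theta\,|A|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:normalnorm}
\partial_\eta|A|^2=2\cot\theta\,\big(2\lambda|A|^2-\tr A^3\big).
\end{equation}
\end{lemm}

\begin{proof}
Differentiating \eqref{eq:angle} along $Y\in T\partial\Sigma$ gives
$D_Y\eta=\cot\theta\,AY$. The $\nu$-component of this equation is $A(Y,\eta)=0$,
so $A\eta=\lambda\eta$. The formulas for $u$ and $z$ follow, since
$\langle\eta,e_1\rangle=-\sin\theta$. Next, differentiate $A\eta=\lambda\eta$
along $v_i$ and pair with $v_i$:
\[
(\nabla_{v_i}A)(\eta,v_i)=\langle(\lambda-A)\nabla_{v_i}\eta,v_i\rangle
=\cot\theta\,\lambda_i(\lambda-\lambda_i).
\]
By Codazzi this is the first formula of \eqref{eq:normalA}. The second follows
from $\tr\nabla_\eta A=0$ and $\sum_i\lambda_i=-\lambda$. Contracting
\eqref{eq:normalA} with $2A$ gives \eqref{eq:normalnorm}.
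\end{proof}

By the second variation formula \cite{RS}, stability means that
\[
\int_M\big(|\nabla_Mf|^2-|A_M|^2f^2\big)
\ge\cot\theta\int_{\partial M}A_M(\eta,\eta)f^2
\]
for all Lipschitz $f$ with compact support in $M\setminus\{0\}$. Take
$f(rp)=\rho(r)\varphi(p)$ with $p\in\Sigma$. The infimum of
$\int\rho'^2r^{n-1}dr\big/\int\rho^2r^{n-3}dr$ over $\rho\in C_c^\infty(0,\infty)$
is the Hardy constant $(n-2)^2/4=\mu$. Hence
\begin{equation}\label{eq:stability}
\int_\Sigma\big(|\nabla\varphi|^2-|A|^2\varphi^2+\mu\varphi^2\big)
\ge\int_{\partial\Sigma}q\varphi^2
\qquad\text{for all Lipschitz }\varphi:\Sigma\to\RR .
\end{equation}
We use this only in the following form, which needs no information about a test
function near its zeros.

\begin{lemm}\label{lem:test}
Let $w\ge0$ be continuous on $\Sigma$. Suppose that on $\{w>0\}$ it is smooth (up
to the boundary) and satisfies $\cL w\ge0$. Then
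\[
\int_{\{w>0\}}w\,\cL w\le\int_{\partial\Sigma\cap\{w>0\}}w\,(\partial_\eta w-qw)_+ .
\]
\end{lemm}

\begin{proof}
For $\eps>0$ the function $\varphi=(w-\eps)_+$ is Lipschitz, with compact support
in $\{w>0\}$. We have
$|\nabla\varphi|^2=\langle\nabla\varphi,\nabla w\rangle$ a.e.\ and
$\varphi^2=\varphi w-\eps\varphi$. Integrating by parts in \eqref{eq:stability}
therefore gives
\[
\int_\Sigma\varphi\,\cL w\le\int_{\partial\Sigma}\varphi\,(\partial_\eta w-qw)+O(\eps).
\]
Let $\eps\downarrow0$ and apply monotone convergence.
\end{proof}

\subsection{A Simons inequality for convex functions}
Let $V$ be the space of trace-free symmetric $m\times m$ matrices, $m\ge2$. Call
$F:V\to[0,\infty)$ \emph{admissible} if it is convex, positively $1$-homogeneous,
invariant under conjugation by $O(m)$, and smooth and positive away from $0$. The
norm is an example.

Inequalities of the following type are due to Jerison--Savin \cite{JS} for
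Hessians of harmonic functions, and to \cite{PTV} for minimal cones. Our proof
uses the Casimir operator of $O(m)$, in the spirit of the treatment of refined
Kato inequalities in \cite{CGH}.

\begin{lemm}\label{lem:simons}
Let $F$ be admissible, $\alpha>0$, and $w=F(A)^\alpha$. Then on $\{A\ne0\}$
\[
w\,\cL w\ge a_0w^2+a_1|A|^2w^2+a_2|\nabla w|^2,
\]
where
\[
a_0=\alpha m-\mu,\qquad a_1=1-\alpha,\qquad a_2=1-\frac{m-2}{\alpha m}.
\]
\end{lemm}

\begin{proof}
Put $f=F(A)$. Fix a point with $A\neq0$ and an orthonormal basis $v_1,\dots,v_m$
there with $\nabla f=|\nabla f|v_1$. Let $G\in V$ and $Q\ge0$ be the gradient and
the Hessian of $F$ at $A$. By homogeneity $\langle G,A\rangle=f$, so
\eqref{eq:laplacians} gives
\begin{equation}\label{eq:lapf}
\Delta f=(m-|A|^2)f+\sum_kQ(\nabla_kA,\nabla_kA).
\end{equation}

For a skew matrix $J$, the gradient of $F$ at $e^{tJ}Ae^{-tJ}$ is
$e^{tJ}Ge^{-tJ}$. Differentiating at $t=0$, we find
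\[
Q([J,A],B)=\langle[J,G],B\rangle\qquad\text{for all }B\in V.
\]
Let $J_{ij}=v_iv_j^T-v_jv_i^T$ and $B_{ij}=[J_{ij},A]$. Since
$\sum_{i<j}J_{ij}^2=-(m-1)I$ and $\sum_{i<j}J_{ij}AJ_{ij}=A-(\tr A)I=A$, we have
$\sum_{i<j}[J_{ij},B_{ij}]=-2mA$. Thus
\[
\sum_kQ(B_{1k},B_{1k})\le\sum_{i<j}Q(B_{ij},B_{ij})
=-\sum_{i<j}\langle G,[J_{ij},B_{ij}]\rangle=2mf .
\]
On the other hand, $\nabla A$ is symmetric and trace-free, so
\[
\sum_kQ(B_{1k},\nabla_kA)
=2\sum_{k,l}\big(G_{kl}\nabla_kA_{l1}-G_{l1}\nabla_kA_{kl}\big)
=2\langle G,\nabla_1A\rangle=2|\nabla f| .
\]
The Cauchy--Schwarz inequality for $Q$ now gives
$4|\nabla f|^2\le2mf\sum_kQ(\nabla_kA,\nabla_kA)$. With \eqref{eq:lapf},
\[
f\Delta f\ge(m-|A|^2)f^2+\tfrac2m|\nabla f|^2 .
\]
For $w=f^\alpha$ this becomes
$w\Delta w\ge\alpha(m-|A|^2)w^2+a_2|\nabla w|^2$, which is the claim.
\end{proof}

\subsection{Reduction to cones}
This step is standard and is the same as in \cite{CEL}. It relies on the
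following facts.
\begin{enumerate}
\item[(a)] \emph{Compactness} \cite[Theorem 2.9]{DM}. Blow-ups of a minimizer at
$x\in M\cap\partial X$ subconverge to a minimizer of $\cA^\theta$ in
$\RR^{n+1}_+$, where $\cos\theta=\sigma(x)$. The convergence is in
$L^1_{\rm loc}$, and the interfaces converge locally in Hausdorff distance.
\item[(b)] \emph{$\eps$-regularity} \cite[Theorem 3.1]{DM}. Under this
convergence, a limit of singular boundary points is singular.
\item[(c)] \emph{Monotonicity} \cite{KT}. A blow-up of a minimizer of
$\cA^\theta$ at a point of $\partial\RR^{n+1}_+$ is a cone. If the minimizer is
itself a cone and the point is not $0$, the blow-up is the product of a line with
a minimizing cone in $\RR^n_+$.
\item[(d)] \emph{Interior regularity} \cite[Chapter 28]{Maggi}. Area-minimizing
boundaries of dimension at most $6$ are smooth.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:regularity}, assuming Theorem \ref{thm:cone}]
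Suppose $S\subset\sing(M)\cap\partial X$ has $\cH^d(S)>0$ for some $d\ge0$. We
apply Federer's dimension reduction \cite[Chapter 28]{Maggi}. By (a) and (b),
blowing up at a point of positive upper $\cH^d_\infty$-density preserves the
positivity of the $\cH^d$-measure of the boundary singular set. By (c), further
blow-ups produce a cone and then split off lines, each of which lowers $n$ and
$d$ by one. So for some $x\in S$ there are $k\le n-d$ and a singular minimizing
cone in $\RR^{k+1}_+$ with $\cos\theta=\sigma(x)$. Take $k$ as small as possible
for this $\theta$.

We have $k\ne1$. A minimizing cone in a half-plane has at most one interior ray,
since two adjacent rays could be shortened by a chord. Sliding the endpoint of
that ray shows that its angle is $\theta$.

If $2\le k\le6$, then (b), (c), (d) and the minimality of $k$ show that the cone
is regular away from $0$. It is then smooth by elliptic regularity, and it is
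stationary and stable. So Theorem \ref{thm:cone} forces $k\ge5$, and $k\ge7$ if
$|\sigma(x)|<\frac1{30}$. Hence $d\le n-5$ in general, and $d\le n-7$ if
$|\sigma|<\frac1{30}$ on $S$.
\end{proof}

\section{The case $n\le3$}\label{sec:three}

If $n=2$, then $A=\tr A=0$. In any dimension, \eqref{eq:normalnorm} shows that
$w=|A|^\alpha$ satisfies
\begin{equation}\label{eq:power}
\partial_\eta w-qw=\cot\theta\left((2\alpha-1)\lambda-\alpha\frac{\tr A^3}{|A|^2}\right)w
\qquad\text{on }\partial\Sigma\cap\{A\neq0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cone} when $n=3$]
Here $m=2$, so $\tr A^3=0$, and \eqref{eq:power} vanishes for $w=|A|^{1/2}$.
Lemma \ref{lem:simons} gives $w\,\cL w\ge\frac34w^2$ on $\{w>0\}$. By
Lemma \ref{lem:test}, $w\equiv0$.
\end{proof}

\section{The case $n=4$ with $\cos\theta>\frac13$}\label{sec:four}

Throughout this section $m=3$, so that $\cL=\Delta+|A|^2-1$.

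\subsection{The sign of the boundary term}
The next lemma, including the threshold $\frac13$, is due to Wang--Zhang
\cite{WZ}. We supply a proof, for which we claim no novelty.

\begin{lemm}\label{lem:sign}
If $\cos\theta>\frac13$, then $q\ge0$ on $\partial\Sigma$.
\end{lemm}

\begin{proof}
Let $y=\cos\theta-z$ and $w=y_+^{4/3}u^{-1/3}$. On $\partial\Sigma$ we have $y=0$
and $\partial_\eta u\ne0$, so $|y|\le Cu$ on $\Sigma$. Thus $w$ extends
continuously by zero to $\partial\Sigma$. The function
$(y,u)\mapsto u\,(y/u)^{4/3}$ is convex for $y,u>0$. By \eqref{eq:laplacians}, on
$\{w>0\}$ we therefore have
\[
\Delta w\ge\frac{4w}{3y}\Delta y-\frac{w}{3u}\Delta u=\frac{4z}{3y}|A|^2w+w,
\qquad\text{so}\qquad
\cL w\ge\frac{\cos\theta+z/3}{y}\,|A|^2w .
\]
As $\cos\theta+z/3>0$, Lemma \ref{lem:test} shows that $A=0$ wherever $y>0$. If
$\lambda<0$ at some boundary point, then $\partial_\eta y=\lambda\sin\theta<0$
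there. Some nearby interior points would have both $y>0$ and $A\ne0$, which is
impossible. So $\lambda\ge0$.
\end{proof}

\subsection{A polynomial test function}
For a trace-free symmetric $3\times3$ matrix $A$, let
\[P(A)=2|A|^6-3(\tr A^3)^2 .\]

\begin{lemm}\label{lem:convex}
The function $F=P^{1/6}$ is admissible.
\end{lemm}

\begin{proof}
Polar coordinates on the plane of trace-free diagonal matrices are given by
writing the entries as $\sqrt{2/3}\,r\cos(\phi+2\pi j/3)$, $j=0,1,2$. Then
\begin{equation}\label{eq:polar}
|A|=r,\qquad \tr A^3=\frac{r^3\cos3\phi}{\sqrt6},\qquad
P=\frac{r^6}{4}(7-\cos6\phi).
\end{equation}
So $F$ is positive and smooth away from $0$, and only convexity is in question.
On this plane $F$ is a multiple of $r\psi(\phi)$ with $\psi=(7-\cos6\phi)^{1/6}$.
It is convex there because
\[
\psi''+\psi=\frac{44+28\cos6\phi}{(7-\cos6\phi)^2}\,\psi>0 .
\]
Convexity on $V$ follows as in Davis' theorem \cite{Davis}. The diagonal of a
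symmetric matrix is a convex combination of the permutations of its eigenvalues.
Hence $F(A)=\max_{R\in O(3)}F(\operatorname{diag}(RAR^T))$, which is a maximum of
convex functions.
\end{proof}

\begin{lemm}\label{lem:factor}
At a point of $\partial\Sigma$, put $s=|A|^2$ and $t=3\lambda_1\lambda_2$. Then
$s\ge t$, and
\begin{equation}\label{eq:factor}
18\,qP-\partial_\eta P=12\,q\,(s+t)^2(s-t).
\end{equation}
\end{lemm}

\begin{proof}
Since $\lambda=-\lambda_1-\lambda_2$, we have
\[
s-t=2\lambda_1^2-\lambda_1\lambda_2+2\lambda_2^2\ge0,\qquad
6\lambda^2=3s+2t,\qquad \tr A^3=3\det A=\lambda t .
\]
By \eqref{eq:normalnorm}, $\partial_\eta|A|^2=q(4s-2t)$. By \eqref{eq:normalA},
\[
\partial_\eta\tr A^3=3\,\partial_\eta\det A
=t\cot\theta\,\big(s+\lambda(\lambda-\lambda_1)+\lambda(\lambda-\lambda_2)\big)
=t\cot\theta\,(s+3\lambda^2),
\]
so that $\partial_\eta(\tr A^3)^2=qt^2(5s+2t)$. Therefore
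\[
18P=36s^3-9t^2(3s+2t),\qquad
\partial_\eta P=q\big(6s^2(4s-2t)-3t^2(5s+2t)\big),
\]
and $18qP-\partial_\eta P=12q\big(s^2(s+t)-t^2(s+t)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone} when $n=4$ and $\cos\theta>\frac13$]
Let $w=P^{1/18}=F(A)^{1/3}$. Lemma \ref{lem:simons} with $m=3$ and
$\alpha=\frac13$ has $a_0=a_2=0$, and gives $w\,\cL w\ge\frac23|A|^2w^2$ on
$\{A\neq0\}$. Lemmas \ref{lem:sign} and \ref{lem:factor} give
$\partial_\eta w\le qw$ on $\partial\Sigma\cap\{A\neq0\}$. By
Lemma \ref{lem:test}, $\int_\Sigma|A|^2w^2\le0$, so $A\equiv0$.
\end{proof}

\begin{rema}
The coefficients of $P$ are forced. For $|A|^6-\kappa(\tr A^3)^2$, the same
computation makes the left side of \eqref{eq:factor} equal to
$q(s+t)(6s^2-4\kappa t^2)$. The ratio $t/s$ can take any value in
$[-\frac32,\frac12]$, and only $\kappa=\frac32$ avoids a change of sign at $t=-s$.
\end{rema}

\section{The case $4\le n\le6$ with $\theta$ close to $\pi/2$}\label{sec:right}

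It remains to treat $n=4$ with $\cos\theta\le\frac13$, and $n\in\{5,6\}$ with
$\cos\theta\le\frac1{30}$. Here the boundary term is small enough to be absorbed
by a trace inequality, as in \cite{LZZ,CEL,WZ}.

\begin{proof}[Proof of the remaining cases of Theorem \ref{thm:cone}]
For $0\le\varphi\in C^1(\Sigma)$, the divergence theorem applied to
$\varphi\nabla u$ gives
\begin{equation}\label{eq:trace}
\sin\theta\int_{\partial\Sigma}\varphi
=\int_\Sigma\big(mu\varphi-\langle\nabla\varphi,\nabla u\rangle\big)
\le\int_\Sigma\big(m\varphi+|\nabla\varphi|\big).
\end{equation}

Let $w=|A|^\alpha$, with $\alpha\in[\frac12,1)$ chosen so that the constants
$a_0,a_1,a_2$ of Lemma \ref{lem:simons} are positive. Let $b$ be a constant for
which the expression in parentheses in \eqref{eq:power} has absolute value at
most $b|A|$, and put $K=b\cos\theta/\sin^2\theta$. Apply Lemmas \ref{lem:test}
and \ref{lem:simons}, and then \eqref{eq:trace} with $\varphi=|A|w^2$. With
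interior integrals taken over $\{A\ne0\}$, we get
\begin{align*}
\int\big(a_0w^2+a_1|A|^2w^2+a_2|\nabla w|^2\big)
&\le b\cot\theta\int_{\partial\Sigma}|A|w^2\\
&\le K\int\big(m|A|w^2+(2+\alpha^{-1})|A|w|\nabla w|\big)\\
&\le\int\big(a_0w^2+\tfrac14K^2N|A|^2w^2+a_2|\nabla w|^2\big),
\end{align*}
where
\[N=\frac{m^2}{a_0}+\frac{(2+\alpha^{-1})^2}{a_2}.\]
The first line shows that these integrals are finite. So $A\equiv0$ provided
$K^2N<4a_1$.

If $n=4$ and $\cos\theta\le\frac13$, take $\alpha=\frac12$. Then
$a_0=a_1=\frac12$, $a_2=\frac13$ and $N=66$. By \eqref{eq:polar} we may take
$b=1/(2\sqrt6)$. Since $\cos\theta/\sin^2\theta\le\frac38$,
\[K^2N\le\tfrac1{24}\cdot\tfrac9{64}\cdot66<2=4a_1 .\]

If $n\in\{5,6\}$ and $\cos\theta\le\frac1{30}$, take $\alpha=\frac9{10}$. Then
$a_0\ge\frac12$, $a_1=\frac1{10}$, $a_2\ge\frac13$ and
$N\le50+3(28/9)^2<80$. Since $|\lambda|\le|A|$ and $|\tr A^3|\le|A|^3$, we may
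take $b=2$. Since $\cos\theta/\sin^2\theta<\frac1{29}$,
\[K^2N<\tfrac{320}{841}<\tfrac25=4a_1 .\qedhere\]
\end{proof}

\end{document}
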